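\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{Switching components and parallel chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that two distinct finite subsets of the plane with the same X-rays in $m$ lattice directions have at least $c\,m^{6/5}$ points each, where $c>0$ is an absolute constant.
\end{abstract}

\section{Introduction}

\subsection{Parallel chords}
The X-ray of a finite set in a direction $\theta$ records the number of its points on each line of direction $\theta$. Let $\Theta$ be a set of $m$ directions in $\R^2$. A \emph{switching component} for $\Theta$ is a non-zero, finitely supported function $f:\R^2\to\C$ whose sum along every line with direction in $\Theta$ is zero. If two distinct sets have the same X-rays in these directions, the difference of their indicator functions is a switching component. We always denote the support of $f$ by $Z$ and put $N=|Z|$.

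For $a\in Z$ and $\theta\in\Theta$ the line through $a$ of direction $\theta$ must contain another point of $Z$. We call any such point a \emph{$\theta$-partner} of $a$. So $Z$ has $m$ large families of parallel chords, and we want to deduce that $N$ is much larger than $m$.

This is done in three steps. The function $f$ is orthogonal to all polynomials of degree less than $m$, and when $N$ is small this places $Z$ on a curve of degree at most $2N/m$. Next we count parallel chords on such a curve, keeping track of its degree, and find that the curve consists of lines and conics. Finally, parallel chords of a conic are described by a group law, and a finite set can have enough of them only if the group has a lot of torsion. Over $\Q$ it does not.

\subsection{The smallest switching components}
R\'enyi \cite{Re} and Heppes \cite{He} showed that a set with fewer than $m$ points is determined by its X-rays in any $m$ directions; see also \cite{BL}. This is sharp, because the even and the odd vertices of a regular $2m$-gon have the same X-rays in $m$ directions.

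In discrete tomography the directions are \emph{rational}, i.e.\ spanned by vectors of $\Z^2$. By the work of Gardner and Gritzmann \cite{GG} the example above has no rational affine image when $m>6$. Let $\psi(m)$ be the least $n$ such that some two distinct $n$-point subsets of $\Z^2$ have the same X-rays in some $m$ rational directions. Alpers and Larman \cite{AL} proved that for $m>6$ and $\varepsilon>0$
\[
m+1\le\psi(m)\le C_\varepsilon m^{3+\varepsilon}.
\]
We know of no superlinear lower bound in the literature. These estimates leave open whether the lattice is almost as flexible as the real plane, that is, whether $\psi(m)=m^{1+o(1)}$. A positive answer would give solutions of the Prouhet--Tarry--Escott problem of almost linear size \cite{AT}, \cite{AL}. We show that the answer is negative.

\begin{thm}\label{thm:lattice}
There is an absolute constant $c>0$ such that every switching component for $m$ rational directions has $N\ge c\,m^{6/5}$. In particular, $\psi(m)\ge\frac c2\,m^{6/5}$.
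\end{thm}

Thus \emph{any} $m$ rational directions determine all sets with fewer than $\frac c2m^{6/5}$ points. We deduce the theorem from a statement about real directions.

\begin{thm}\label{thm:real}
There are absolute constants $c_0,c_1>0$ with the following property. Suppose a switching component for $m$ directions has $N\le c_0m^{6/5}$. Then some ellipse contains at least $m$ points of $Z$, and after an affine map taking this ellipse to a circle one can remove at most $c_1m^{9/10}$ of the directions so that all angles between the remaining ones belong to $\Q\pi$.
\end{thm}

\subsection{Incidences}
We write $X\ll Y$ or $X=O(Y)$ if $X\le CY$ for an absolute constant $C$. In particular, implied constants never depend on the degree of a curve.

We use the Szemer\'edi--Trotter theorem in the following form \cite{Sz}. Take $P$ points and $L$ simple arcs in the plane, any two of the arcs having at most one common point. Then the number of incidences between the points and the arcs is
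\begin{equation}\label{eq:st}
\ll (PL)^{2/3}+P+L.
\end{equation}
Arcs which degenerate to a point may be allowed, since each of them gives at most one incidence.

\subsection{Conics over $\R$}\label{subs:conics}
Let $C$ be an irreducible real conic with real points. Up to an affine map there are three cases, and in each of them we identify $C(\R)$ with a group $\Gamma$.
\begin{itemize}
\item For the unit circle $\Gamma=\R/2\pi\Z$. The chord joining the points with arguments $\alpha$, $\alpha'$ has angle $(\alpha+\alpha'+\pi)/2$ modulo $\pi$.
\item For $y=x^2$ we take $\Gamma=\R$ with coordinate $x$. A chord has slope $x+x'$.
\item For $xy=1$ we take $\Gamma=\R^\times$ with coordinate $x$. A chord has slope $-1/(xx')$.
\end{itemize}
We write $\Gamma$ additively. There are no chords in the asymptotic directions, of which there are at most two. On the other directions we obtain an injective map $\sigma$ to $\Gamma$ such that distinct points $a,b\in C(\R)$ are joined in direction $\theta$ if and only if
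\[
a+b=\sigma(\theta).
\]
For the circle, $\sigma(\theta)-\sigma(\theta')$ is torsion exactly when the angle between $\theta$ and $\theta'$ belongs to $\Q\pi$. In the other two cases $\Gamma$ has at most two torsion elements.

\subsection{Remarks}
Parallel chords are collinear triples with one point at infinity. Elekes and Szab\'o \cite{ES} showed that a curve of bounded degree which carries many collinear triples must involve a cubic. The exponents $11/6$ and $12/7$ in estimates of this type are due to Raz, Sharir and de Zeeuw \cite{RSZ} and to Solymosi and Zahl \cite{SZ}. We need such an estimate when the degree is a power of the number of points, and we prove it in Section \ref{sec:es}. The idea of counting only pairs of nearby points is taken from \cite{SZ}. The function $\kappa$ used there is, up to normalization, Blaschke's curvature of a $3$-web, and Proposition \ref{prop:nonzero} is a case of the classical theorem of Graf and Sauer. Sets with quadratically many collinear triples, which for us is the range $N=O(m)$, are studied without assuming a curve in \cite{GT} and \cite{CT}.

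It is a familiar principle that a small set with the Cayley--Bacharach property lies on a curve of low degree, see for instance \cite{LP}. Section \ref{sec:curve} contains a proof of the version we need. An ordering argument similar to the one in Section \ref{subs:deg2} was used for concurrent lines in \cite{Co}.

If a Laurent polynomial is divisible by $X^pY^q-1$, its coefficients have zero sums in the direction $(p,q)$. So by Theorem \ref{thm:lattice} a non-zero polynomial with $N$ terms has $O(N^{5/6})$ such divisors with pairwise non-parallel exponent vectors.

We do not determine the order of $\psi(m)$: a gap between the exponents $6/5$ and $3$ remains. The opposite problem, in which the directions are chosen to make switching components large, is treated in \cite{MPS}.

\section{Curves through a switching component}\label{sec:curve}

\subsection{General remarks}\label{subs:general}
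Let $f$ be a switching component for $m\ge2$ directions. We begin with two standard facts.
\begin{enumerate}
\item[(i)] The convex hull of $Z$ has at least $2m$ vertices, so $N\ge 2m$. Indeed, $Z$ is not collinear, and each of the two supporting lines in a direction from $\Theta$ contains at least two points of $Z$.
\item[(ii)] We have $\sum_a f(a)P(a)=0$ for every polynomial $P$ of degree at most $m-1$. Indeed, for $k\le m-1$ the binary form $\xi\mapsto\sum_a f(a)(\xi\cdot a)^k$ has degree $k$ and vanishes at the normals to the $m$ directions. Hence all its coefficients are zero.
\end{enumerate}

\subsection{Bounding the degree}

\begin{prop}\label{prop:curve}
Suppose $N\le m^2/18$. Then $Z$ lies on a union of distinct, absolutely irreducible real curves $C_i$ of degrees $e_i$ such that
\[
|Z\cap C_i|\ge\frac{e_im}{2},\qquad d:=\sum_i e_i\le\frac{2N}{m}.
\]
\end{prop}

\begin{proof}
Let $G$ be a non-zero polynomial of the least possible degree $d$ vanishing on $Z$. It is squarefree, and we can take it real. No non-zero polynomial of degree at most $d-1$ vanishes on $Z$, so $d(d+1)/2\le N$ and $d\le m/3$.

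Factor $G=\prod G_i$ over $\C$ and let $C_i$ be the curve $G_i=0$. Let $Z_i$ be the set of points of $Z$ at which $G/G_i$ does not vanish. These sets are disjoint, $Z_i\subset C_i$, and $Z_i\neq\emptyset$ by the minimality of $d$. The complex conjugate of $C_i$ is a component containing $Z_i$, so it equals $C_i$. Thus $C_i$ is real.

Fix $i$ and put $e=e_i$, $l=m-d+1$. The function $f_i=f\cdot G/G_i$ has support $Z_i$. By (ii) it is orthogonal to all polynomials of degree at most
\[
m-1-(d-e)=e+l-2.
\]
Suppose a polynomial of degree at most $l$ vanishes on $Z_i$ but not on $C_i$. Then $Z_i$ is contained in a complete intersection of projective plane curves of degrees $e$ and $l$. Such a complete intersection imposes independent conditions on forms of degree $e+l-2$ (see \cite{EGH}). So every function on $Z_i$ is the restriction of a polynomial of degree at most $e+l-2$. This gives $f_i=0$, a contradiction.

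Therefore the polynomials of degree at most $l$, taken modulo $G_i$, inject into the functions on $Z_i$. Since $l\ge e$, we get
\[
|Z_i|\ge\binom{l+2}2-\binom{l-e+2}2=el-\frac{e(e-3)}2\ge e\Bigl(m-\frac{3d}2\Bigr)\ge\frac{em}2.
\]
Summing over $i$ gives $N\ge dm/2$.
\end{proof}

\section{The Elekes--Szab\'o bound for curves of large degree}\label{sec:es}

Let $C$ and $C'$ be absolutely irreducible real plane curves of degrees $e\ge2$ and $e'\ge1$. They may coincide if $e\ge3$, but we assume $C'\ne C$ if $e=2$. In this section we prove the following.

\begin{prop}\label{prop:es}
Let $A\subset C(\R)$ and $B\subset C'(\R)$ be finite non-empty sets, and let $\Theta$ be a set of $m$ directions. The number of pairs $(a,b)\in A\times B$, $a\ne b$, which are joined in a direction from $\Theta$ is
\[
\ll (ee')^{2/7}(e+e')^{4/7}\bigl(|A||B|m\bigr)^{4/7}+\bigl(e'^2|A|+e^2|B|\bigr)\sqrt m\,\log(2|A|).
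\]
\end{prop}

\subsection{One rectangle}
For a function $F(s,t)$ put
\[
\kappa=\frac{\partial^2}{\partial s\,\partial t}\log\left|\frac{F_s}{F_t}\right|.
\]

\begin{prop}\label{prop:box}
Let $I$, $J$ be compact intervals, possibly points. Let $F$ be real-analytic near $I\times J$, and suppose that $F_s$, $F_t$ and $\kappa$ have no zeros on $I\times J$. Let $A\subset I$, $B\subset J$ and $S\subset\R$ have $p$, $q$ and $r$ elements. Then the number $T$ of points of $A\times B$ at which $F$ takes a value in $S$ satisfies
\[
T\ll(pqr)^{4/7}+(p+q)\sqrt r.
\]
\end{prop}

\begin{proof}
Changing the signs of the variables if necessary, we assume $F_s>0>F_t$.

{\em The arcs}. For $s<s'$ in $I$ put
\[
\gamma_{s,s'}=\{(t,t')\in J\times J:\ F(s,t)=F(s',t')\}.
\]
This set is parametrized by the common value $z$, which runs over the interval $F(s,J)\cap F(s',J)$. So it is empty, or a point, or the graph of a smooth increasing function on an interval. On it we have $t<t'$. We claim that two of these sets, with different indices, have at most one common point.

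Let $(t,t')$ lie on $\gamma_{s_1,s_1'}$ and $\gamma_{s_2,s_2'}$. The equality $s_1=s_2$ would imply $s_1'=s_2'$, so we may assume $s_1<s_2$. Put $z_i=F(s_i,t)$; then $z_1<z_2$. We use the second variable and $z=F$ as new coordinates on $I\times J$, and we let $\Phi$ be the function $\log|F_t|$ in these coordinates. For $\tau\in[t,t']$ we have $F(s_i,\tau)\le z_i\le F(s_i',\tau)$, so $\Phi$ is defined on the whole of $[t,t']\times[z_1,z_2]$. The mixed derivative of $\Phi$ in the new coordinates is
\[
\Bigl(\partial_t-\frac{F_t}{F_s}\partial_s\Bigr)\frac{F_{st}}{F_sF_t}=-\frac{\kappa}{F_s}.
\]
The logarithm of the slope of $\gamma_{s_i,s_i'}$ at $(t,t')$ is $\Phi(t,z_i)-\Phi(t',z_i)$. Hence the second of these logarithms minus the first one equals
\[
\int_t^{t'}\!\!\int_{z_1}^{z_2}\frac{\kappa}{F_s}\,dz\,d\tau .
\]
This number is non-zero, and its sign is the same at every common point. If the derivative of a function on an interval has the same strict sign at all zeros of the function, there is at most one zero. The claim follows.

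{\em The count}. If $T<2r$, then $T\le\sqrt{2r\cdot pq}\le(p+q)\sqrt r$. So assume $T\ge2r>0$. On each level set of $F$ order the counted points by $s$; they are then ordered by $t$ as well. Altogether there are at least $T/2$ pairs of consecutive points $(s,t)$, $(s',t')$.

The \emph{gap} between $s$ and $s'$ is the difference of their positions in the ordered set $A$, and similarly for $B$. The gaps in $A$ of all our pairs add up to at most $rp$, and the gaps in $B$ to at most $rq$. So at least $T/4$ pairs have gap at most $8rp/T$ in $A$ and at most $8rq/T$ in $B$. They give distinct incidences between at most $8rp^2/T$ arcs $\gamma_{s,s'}$ and at most $8rq^2/T$ points $(t,t')$. By (\ref{eq:st}),
\[
T\ll\Bigl(\frac{pqr}{T}\Bigr)^{4/3}+\frac{(p^2+q^2)r}{T},
\]
which implies the statement.
\end{proof}

\subsection{The slope of a chord}
Choose coordinates so that no direction of $\Theta$ is vertical and $C'$ is not a vertical line. Write the points of $C$ and $C'$ locally as $(s,u(s))$ and $(t,v(t))$, and put
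\[
F=\frac{v-u}{t-s},\qquad U=v-u-(t-s)u',\qquad V=v-u-(t-s)v'.
\]
Using $U-V=(t-s)(v'-u')$ we find $(\log U)_{st}=-u''V/U^2$ and $(\log V)_{st}=v''U/V^2$. Therefore
\begin{equation}\label{eq:kappa}
F_s=\frac{U}{(t-s)^2},\qquad F_t=-\frac{V}{(t-s)^2},\qquad \kappa=-\frac{u''V^3+v''U^3}{U^2V^2}.
\end{equation}

\begin{prop}\label{prop:nonzero}
The rational function $H=(t-s)\,UV\,(u''V^3+v''U^3)$ on $C\times C'$ is not identically zero.
\end{prop}

\begin{proof}
If $U\equiv0$, then $C'$ lies in every tangent of $C$. If $V\equiv0$, then $C$ lies in a tangent of $C'$. Both are impossible, as $e\ge2$.

Suppose $u''V^3+v''U^3\equiv0$ and fix a general point $a\in C$. Translations and shears $(x,y)\mapsto(x,y-kx)$ do not change $U$, $V$, $u''$, $v''$. So we may assume that $s=u=u'=0$ at $a$. Let $h\ne0$ be the value of $u''$ at $a$. Then $U=v$ and $V=v-tv'$ are non-zero functions of $t$. For $\xi=t/v$ and $\eta=1/v$ we compute
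\[
\frac{d\xi}{dt}=\frac V{v^2},\qquad \frac{d\eta}{d\xi}=-\frac{v'}V,\qquad\frac{d^2\eta}{d\xi^2}=-\frac{v''v^3}{V^3}=h.
\]
So $\eta=\frac h2\xi^2+\alpha\xi+\beta$ for some constants $\alpha$, $\beta$, which means
\[
v=\tfrac h2t^2+\alpha tv+\beta v^2.
\]
This is an irreducible conic through $a$, and it must be $C'$. As $a$ was general, $C=C'$ is a conic, and we have excluded this case.
\end{proof}

\subsection{The zeros of $H$}
Let $X$, $X'$ be the smooth projective models of $C$, $C'$. Their genera satisfy $g\ll e^2$, $g'\ll e'^2$. Let $G(x,y)=0$ be the equation of $C$. Then $u'=-G_x/G_y$ and $u''$ are quotients of polynomials of degree $O(e)$. So $s$, $u$, $u'$, $u''$ are functions of degree $O(e^2)$ on $X$, and similarly for $X'$.

Hence the polar divisor of $H$ on $X\times X'$ consists of $O(e^2)$ fibres $\{a\}\times X'$ and $O(e'^2)$ fibres $X\times\{b\}$, counted with multiplicity. The zero divisor is linearly equivalent to it, so the same bounds hold for the numbers of fibres in the zero divisor. Let $W$ be the reduced union of the other components of the zero divisor. We have
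\begin{equation}\label{eq:fibres}
W\cdot(\{a\}\times X')\ll e'^2,\qquad W\cdot(X\times\{b\})\ll e^2.
\end{equation}
By the Castelnuovo--Severi inequality \cite[Exercise V.1.9]{Ha}, $W^2$ is at most twice the product of these two numbers.

Call a point of $W$ \emph{critical} if the projection $W\to X$ is not a local isomorphism there. Differentiating local equations of $W$ along $X'$ we get a section of $\mathcal O(W)\otimes\mathrm{pr}_2^*\Omega_{X'}$ over $W$. It vanishes exactly at the critical points, and it does not vanish identically on any component. So the number of critical points is at most
\begin{equation}\label{eq:critical}
W^2+(2g'-2)\,W\cdot(X\times\{b\})\ll e^2e'^2.
\end{equation}

Now remove from $X$ the points at infinity, the zeros of $G_y$, and the points whose fibres lie in the zero divisor of $H$. Do the same for $X'$. If $C'$ is a line, remove from $X$ also the points above $C\cap C'$. In all we remove $O(e^2)$ points from $X$ and $O(e'^2)$ points from $X'$.

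By Harnack's theorem $X(\R)$ has at most $g+1$ components. So what remains of it is a union of $O(e^2)$ disjoint open arcs, each of which is the graph of an analytic function $u(s)$ on an interval. Likewise we get $O(e'^2)$ arcs on $C'$. On a product of two such arcs $H$ is regular, and all its zeros belong to $W$.

\subsection{Subdivision}
We can now prove Proposition \ref{prop:es}. Put $E=e'^2|A|+e^2|B|$. If $|A|<e^2$ or $|B|<e'^2$, then $|A||B|\le E$ and we are done, so assume otherwise. There are $O(E)$ pairs which involve a removed point, and we ignore them.

A \emph{block} of $A$ is a set of consecutive points of $A$ on one arc. We identify it with the smallest closed subarc containing it. At level $0$ we divide the remaining points of $A$ into $O(e^2)$ blocks with at most $\lceil|A|/e^2\rceil$ points each. To pass to the next level we cut every block with more than one point into two parts, as equal as possible. We treat $B$ in the same way. We stop at the least $j_0\ge0$ with
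\[
2^{j_0}\ge\min\bigl(|A|/e^2,\ |B|/e'^2\bigr).
\]
There are $O(\log(2|A|))$ levels. At level $j\le j_0$ there are $O(2^je^2)$ blocks of $A$ and $O(2^je'^2)$ blocks of $B$, and their sizes are at most
\[
p_j=\frac{3|A|}{2^je^2},\qquad q_j=\frac{3|B|}{2^je'^2}
\]
respectively. A \emph{box} is the product of a block of $A$ and a block of $B$ of the same level. Boxes of the same level are disjoint. A box is \emph{bad} if it meets $W$, and \emph{good} otherwise.

First we count the bad boxes. Suppose $W$ meets a box but not its boundary. Take a point of $W$ in the box with the least value of $s$. If it were not critical, $W$ would locally be the graph of a holomorphic function of $s$. This function would be real, since $W$ is stable under conjugation, and we could decrease $s$. So every bad box either contains a critical point or has a point of $W$ on its boundary. Applying (\ref{eq:fibres}) at the endpoints of the blocks and adding (\ref{eq:critical}), we see that there are $O(M_j)$ bad boxes of level $j$, where
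\[
M_j=2^je^2e'^2.
\]
In particular, the number of pairs in bad boxes of the last level is
\[
\ll M_{j_0}p_{j_0}q_{j_0}\ll|A||B|/2^{j_0}\le E.
\]
Every other pair lies in a good box which either has level $0$ or is contained in a bad box of the preceding level. Let $\mathcal R_j$ be the set of such boxes of level $j$. Then $|\mathcal R_j|\ll M_j$.

Next we count directions. For $R\in\mathcal R_j$ let $r(R)\le m$ be the number of slopes from $\Theta$ which $F$ attains on $R$. By (\ref{eq:kappa}), $F$ is monotone in each variable on $R$, so all its values are attained on the boundary. A line through an endpoint of a block of $A$ meets $C'$ in at most $e'$ points, and a line through an endpoint of a block of $B$ meets $C$ in at most $e$ points. Therefore
\[
\sum_{R\in\mathcal R_j}r(R)\ll 2^jm\,ee'(e+e').
\]

By (\ref{eq:kappa}), Proposition \ref{prop:box} applies to every good box. By H\"older's inequality its first term contributes, at level $j$,
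\begin{align*}
\sum_{R\in\mathcal R_j}\bigl(p_jq_jr(R)\bigr)^{4/7}
&\ll(p_jq_j)^{4/7}M_j^{3/7}\bigl(2^jm\,ee'(e+e')\bigr)^{4/7}\\
&\ll2^{-j/7}(ee')^{2/7}(e+e')^{4/7}\bigl(|A||B|m\bigr)^{4/7}.
\end{align*}
Its second term contributes $\ll M_j(p_j+q_j)\sqrt m\ll E\sqrt m$. Summing over $j$ we obtain Proposition \ref{prop:es}.

\section{Switching components with few points}

Let $f$ be a switching component for $m$ directions and put $K=N/m$. Assume that $K\le c_0m^{1/5}$, where $c_0\le1/18$ is a small absolute constant. The implied constants below do not depend on $c_0$. Since $K\ge2$, by decreasing $c_0$ we can make $m$ as large as we like.

Take the curves $C_i$ from Proposition \ref{prop:curve}; their total degree is $d\le2K$. Partition $Z$ into sets $B_i\subset C_i$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\sum_ie_i^{2/7}|B_i|^{4/7}\le\Bigl(\sum_ie_i^{2/3}\Bigr)^{3/7}N^{4/7}\le d^{3/7}N^{4/7}\ll Km^{4/7}.
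\end{equation}

\subsection{Components of degree at least $3$}
Let $C$ be a component of the largest degree $e$ and suppose $e\ge3$. Put $A=Z\cap C$, so that $|A|\ge em/2$. Each point of $A$ has a partner in each of the $m$ directions. This gives $m|A|$ distinct pairs in $A\times Z$. We apply Proposition \ref{prop:es} to $A$ and each $B_i$ and use (\ref{eq:holder}):
\[
m|A|\ll e^{6/7}\bigl(m|A|\bigr)^{4/7}Km^{4/7}+\bigl(d^2|A|+e^2N\bigr)\sqrt m\,\log m.
\]
Divide by $m|A|$. Since $m|A|\ge em^2/2$ and $e\le d\le2K$, we obtain
\[
1\ll K^{10/7}m^{-2/7}+K^2m^{-1/2}\log m\ll c_0^{10/7}+c_0^2.
\]
This is false when $c_0$ is small. So all the components are lines and conics.

\subsection{Components of degree $2$}\label{subs:deg2}
The convex hull of a finite subset of $d$ lines has at most $2d<2m$ vertices. By (i) of Section \ref{subs:general}, some component $C$ is therefore a conic. Put $A=Z\cap C$; we have $|A|\ge m$.

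Let $\Gamma$ and $\sigma$ be as in Section \ref{subs:conics}. The points of $A$ and the elements $\sigma(\theta)$, for non-asymptotic $\theta\in\Theta$, generate a finitely generated abelian group. Choose a homomorphism $\lambda$ from this group to $\R$ whose kernel is the torsion subgroup. Let $m-r$ be the largest number of directions in $\Theta$ on which $\lambda\circ\sigma$ takes one and the same value. We are going to show that $r\ll m^{9/10}$, and we may assume $r\ge2$.

Put $n=\lfloor r/2\rfloor$. Let $A^+$ consist of $n$ points of $A$ with the largest values of $\lambda$, and $A^-$ of $n$ points with the smallest values, ties being broken arbitrarily. Put
\[
\alpha=\min_{A^+}\lambda,\qquad\beta=\max_{A^-}\lambda.
\]
If a point of $A^+$ has a $\theta$-partner in $A\setminus A^-$, then $\lambda(\sigma(\theta))\ge\alpha+\beta$. If a point of $A^-$ has a $\theta$-partner in $A\setminus A^+$, then $\lambda(\sigma(\theta))\le\alpha+\beta$. So both things happen for at most $m-r$ directions. Choose a set $\Theta'\subset\Theta$ of $r$ directions for each of which at least one of them does not happen.

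For $\theta\in\Theta'$ let $n_\theta$ be the number of pairs of distinct points in $A^+\times A^-$ joined in direction $\theta$. Then at least $n-n_\theta$ points of $A^+\cup A^-$ have no $\theta$-partner in $A$. Each of them has a $\theta$-partner in $Z\setminus C$. Since $\sum n_\theta\le n^2$, we get at least
\[
rn-n^2\ge r^2/8
\]
pairs in $(A^+\cup A^-)\times(Z\setminus C)$ which are joined in a direction from $\Theta'$.

Now apply Proposition \ref{prop:es} to $A^+\cup A^-$, the directions $\Theta'$, and each $B_i$ with $C_i\ne C$. All the degrees are at most $2$, and $|A^+\cup A^-|\le r$. With (\ref{eq:holder}) this gives
\[
r^2\ll r^{8/7}Km^{4/7}+(dr+N)\sqrt r\,\log m.
\]
As $dr+N\ll Km$ and $K\le m^{1/5}$, we conclude that
\[
r\ll K^{7/6}m^{2/3}+(Km\log m)^{2/3}\ll m^{9/10}.
\]

So for all but $O(m^{9/10})$ of the directions the elements $\sigma(\theta)$ lie in one coset of the torsion subgroup of $\Gamma$. Since $m$ is large, this coset has more than two elements. By Section \ref{subs:conics}, $C$ is an ellipse, and once it is made a circle the angles between these directions belong to $\Q\pi$. This proves Theorem \ref{thm:real}.

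\subsection{Rational directions}
Finally, suppose that the directions are rational. We first move $Z$ into $\Q^2$. Choose a $\Q$-linear map $L:\R\to\Q$ which is injective on the finite set of coordinates of the points of $Z$, and apply it to both coordinates. For $p,q\in\Z$ the line $px+qy=w$ is sent into the line $px+qy=L(w)$. So the image of $f$ is a switching component for the same directions, with the same $N$.

Assume $N\le c_0m^{6/5}$. The ellipse of Theorem \ref{thm:real} passes through at least five rational points, so it is defined over $\Q$. The quadratic part of its equation is a definite rational form, and we measure angles with respect to this form. The reflection in a line of rational direction through the origin is then a rational matrix.

If the angle between two rational directions is $\varphi\in\Q\pi$, the product of the two reflections is a rotation by $2\varphi$ and belongs to $SL_2(\Q)$. Its trace $2\cos2\varphi$ is a rational algebraic integer, so $\varphi\in\frac{\pi}{12}\Z$. Hence at most $12$ rational directions can have all their mutual angles in $\Q\pi$, and Theorem \ref{thm:real} gives
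\[
m\le12+c_1m^{9/10}.
\]
Thus $N>c_0m^{6/5}$ as soon as $m$ exceeds an absolute constant. Decreasing the constant to cover the remaining values of $m$, we obtain Theorem \ref{thm:lattice}.

\end{document}
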